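\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\CC{\mathbb{C}}
\def\scA{\mathscr{A}}
\def\scH{\mathscr{H}}
\def\one{\mathbf{1}}
\def\e{\mathrm{end}}

\title{Distance regularity in buildings and an identity for Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorems of Abramenko, Parkinson and Van Maldeghem on generalised spheres in regular buildings. A Hecke operator on simplices is the restriction of an explicit sum of Hecke operators on chambers. Applied to a constant function, this identity gives the cardinality of a sphere. Applied to the indicator function of a sphere, it gives distance regularity and the pointed pregallery formula in one step. After averaging, it gives the isomorphism with the parabolic Hecke algebra. The proof uses only the basic properties of the Weyl distance and of the length function in a Coxeter group.
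\end{abstract}

\section*{Introduction}

A \textit{building} carries a distance with values in a Coxeter group, and the sizes of spheres and of their intersections are the degrees and structure constants of Hecke algebras. Abramenko, Parkinson and Van Maldeghem~\cite{APV} computed these numbers for spheres of simplices in any locally finite regular building. The purpose of this paper is to derive their theorems from a single identity.

Let $X$ be such a building, of type $(W,S)$, and let $X_I$ be its set of simplices of cotype~$I$. For $A\in X_I$, the sphere $F(A,J,w)$ consists of the simplices in $X_J$ at Weyl distance $w$ from~$A$. Summation over these spheres defines an operator $T_w^{IJ}$, written $T_w$ in the case of chambers. We regard a function $f$ on $X_J$ as a function on chambers, giving each chamber the value of its cotype $J$ face. The identity is then
\begin{equation}\tag{$*$}
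T_w^{IJ}f=\sum_{m\in M_I(J,w)}T_{mw}f,
\end{equation}
where $W_I$ is finite and $M_I(J,w)\subseteq W_I$ is a set of shortest coset representatives (Proposition~\ref{prop:key}). The three main results of \cite{APV} correspond to three ways of using it.
\begin{enumerate}
\item[(1)] Taking $f=1$ gives $|F(A,J,w)|$. This is Theorem~\ref{thm:sphere}, or \cite[Theorem~2.1]{APV}.
\item[(2)] Taking for $f$ the indicator function of a second sphere gives distance regularity together with the formula for the intersection numbers. This is Theorem~\ref{thm:main}, which recovers \cite[Theorems~3.1 and~3.7]{APV} and needs only one of the three cotypes to be spherical.
\item[(3)] Averaging both sides shows that $T_w^{IJ}$ is the restriction of the element $P_w^{IJ}$ of the Hecke algebra. The two families therefore multiply in the same way. This is Theorem~\ref{thm:hecke}, which contains \cite[Theorem~4.9]{APV}.
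\end{enumerate}

In \cite{APV} each of these has its own argument. The proof of (1) uses projections between simplices and the determination of their cotypes. The proof of (2) starts from Parkinson's chamber regularity theorem~\cite{Par}, expresses the intersection numbers through those for chambers, and computes the latter by counting the lifts of a pregallery under a retraction onto an apartment. For (3), two multiplication tables are computed and compared. Here we need no apartments, retractions or projections between simplices, and we do not use the theorem that $W_I\cap wW_Jw^{-1}$ is a standard subgroup. Chamber regularity is a special case of the result, and only one multiplication table is computed.

The ingredients have precedents. Lemma~\ref{lem:cosets} is a standard fact on double cosets (compare \cite[Section~2.1]{GP} and \cite[Lemma~1.1]{APV}). The Hecke relations in Lemma~\ref{lem:chambers}, and the count in a panel behind them, are in Parkinson~\cite{Par}; see also Guillot~\cite{Gui}. We prove both lemmas. The bijection underlying $(*)$ is the gate property of residues. A restriction of it occurs in \cite[Proposition~3.3]{APV}, and the corresponding decomposition of double cosets in $p$-adic groups is given by Lansky~\cite{Lan}. The elements $T_{mw}$ are also summed in the proof of \cite[Lemma~4.6]{APV}, and our use of $f=1$ is close to the second proof of (1) in \cite[Remark~4.7]{APV}. Pointed pregalleries were introduced in \cite{APV}; sums of this kind go back to Kawanaka~\cite{Kaw} and Deodhar~\cite{Deo}, and Haines~\cite{Hai} treats parahoric structure constants geometrically. The view of parabolic idempotents as projections is classical (see \cite{CIK,Dym}). Our contribution is to read $(*)$ as an identity of operators on one space of functions, and to deduce all of the theorems from it.

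\section{Notation and preliminaries}

\subsection{Coxeter groups and coset representatives}

Let $(W,S)$ be a Coxeter system with length function $\ell$. For $I\subseteq S$ put $W_I=\langle I\rangle$ and
$$
W^I=\{y\in W\mid \ell(ys)>\ell(y)\text{ for all }s\in I\},
$$
and call $I$ \textit{spherical} when $W_I$ is finite. We use three textbook facts \cite[Chapter~2]{AB}.
\begin{enumerate}
\item[(C1)] A reduced word for an element of $W_I$ has all its letters in $I$.
\item[(C2)] Each coset $xW_I$ contains exactly one element $y$ of $W^I$, and $\ell(yz)=\ell(y)+\ell(z)$ for all $z\in W_I$.
\item[(C3)] If $s\in S$ and $\ell(xs)<\ell(x)$, then any reduced word for $x$ becomes a word for $xs$ on deleting a suitable letter.
\end{enumerate}
Each double coset $W_IxW_J$ has a unique shortest element, and $R(I,J)$ denotes the set of these. If $w\in R(I,J)$, then (C2) applied to $w^{-1}$ and to $w$ gives
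\begin{equation}\label{eq:add}
\ell(xw)=\ell(x)+\ell(w),\qquad \ell(wz)=\ell(w)+\ell(z)\qquad(x\in W_I,\ z\in W_J).
\end{equation}
For such $w$, let $M_I(J,w)$ be the set of $m\in W_I$ of minimal length in the coset $m(W_I\cap wW_Jw^{-1})$.

\begin{lemma}\label{lem:cosets}
Let $w\in R(I,J)$, and write $M=M_I(J,w)$ and $L=I\cap wJw^{-1}$. Then
$$
M=W_I\cap W^L\qquad\text{and}\qquad Mw=W_IwW_J\cap W^J.
$$
\end{lemma}

\begin{proof}
Put $H=W_I\cap wW_Jw^{-1}$. For $m\in W_I$ we show that
$$
m\in M\ \Longrightarrow\ m\in W^L\ \Longrightarrow\ mw\in W^J\ \Longrightarrow\ m\in M.
$$
The first implication holds because $L\subseteq H$.

For the second, suppose that $\ell(mwt)<\ell(mw)$ with $t\in J$. Apply (C3) to a reduced word for $m$ followed by one for $w$. The deleted letter is not in the second word, since $\ell(wt)>\ell(w)$. So $mwt=m'w$ with $m'\in W_I$ shorter than $m$. The element $s=wtw^{-1}=m^{-1}m'$ lies in $W_I$, and \eqref{eq:add} applied to $sw=wt$ gives $\ell(s)=1$. Hence $s\in L$, and $ms=m'$ shows that $m\notin W^L$.

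For the third, choose $m_0\in M\cap mH$. Then $m_0wW_J=mwW_J$, and $m_0w\in W^J$ by the first two implications. If also $mw\in W^J$, then $m=m_0$ by (C2). The same choice shows that every left coset of $W_J$ in $W_IwW_J$ meets $W^J$ in an element of $Mw$, and both equalities follow.
\end{proof}

\subsection{Regular buildings and their spheres}

Let $X$ be a building of type $(W,S)$, with chamber set $\cC$ and Weyl distance $\delta:\cC\times\cC\to W$. Write $c_I\in X_I$ for the cotype $I$ face of a chamber $c$, and $\cC(A)$ for the set of chambers containing a simplex $A$. An \textit{$s$-panel} is a simplex of cotype $\{s\}$. We assume throughout that $X$ is \textit{locally finite and regular}: for each $s\in S$ there is an integer $q_s\geq1$ such that every $s$-panel lies in exactly $q_s+1$ chambers. Thickness is not assumed. We use only the following basic properties of $\delta$ (see \cite[Section~4.8 and Chapter~5]{AB}).
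\begin{enumerate}
\item[(B1)] $\delta(d,c)=\delta(c,d)^{-1}$, and $\delta(c,d)=1$ if and only if $c=d$.
\item[(B2)] $c_I=d_I$ if and only if $\delta(c,d)\in W_I$, and in that case $c$ and $d$ are joined by a sequence of chambers in which consecutive terms share an $s$-panel for some $s\in I$.
\item[(B3)] Given a chamber $a$ and an $s$-panel $\pi$, there is $x\in W$ with $\ell(xs)>\ell(x)$ such that $\delta(a,\cdot)$ equals $x$ on one chamber of $\cC(\pi)$ and $xs$ on the other $q_s$.
\end{enumerate}
By (B2) and (B3), if $D\in X_J$ then $\delta(a,\cC(D))$ is a full left coset of $W_J$. With (B1) it follows that, for $A\in X_I$, the set $\delta(\cC(A)\times\cC(D))$ is a double coset $W_IwW_J$ with $w\in R(I,J)$. One defines $\delta(A,D)=w$, and the \textit{generalised spheres} are
$$
F(A,J,w)=\{D\in X_J\mid\delta(A,D)=w\}.
$$
Thus for chambers $a$ and $d$,
\begin{equation}\label{eq:member}
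d_J\in F(a_I,J,w)\quad\Longleftrightarrow\quad\delta(a,d)\in W_IwW_J.
\end{equation}

Let $T_w^{IJ}$ be the $X_I\times X_J$ matrix whose $(A,D)$ entry is $1$ if $\delta(A,D)=w$ and $0$ otherwise, and let $T_w=T_w^{\emptyset\emptyset}$. A matrix is \textit{row finite} if each row has finitely many nonzero entries. Such matrices act on arbitrary functions, and we identify them with the resulting operators.

Let $V$ be the space of all functions $\cC\to\CC$, and $V_I$ the space of all functions $X_I\to\CC$. We always regard $V_I$ as a subspace of $V$, by setting $f(c)=f(c_I)$.

\section{Counting simplices by their nearest chambers}

For $\phi:W\to\CC$ and $a\in\cC$ define $\phi_a\in V$ by $\phi_a(c)=\phi(\delta(a,c))$. The value $(T_s\phi_a)(c)$ is the sum of $\phi_a$ over the $q_s$ chambers other than $c$ which contain the $s$-panel of $c$. So (B3) says that
\begin{equation}\label{eq:panel}
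T_s\phi_a=(Q_s\phi)_a,\quad\text{where}\quad
(Q_s\phi)(x)=\begin{cases}
q_s\phi(xs)&\text{if }\ell(xs)>\ell(x),\\
\phi(xs)+(q_s-1)\phi(x)&\text{if }\ell(xs)<\ell(x).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:chambers}
For $s\in S$ and $y\in W$,
$$
T_sT_y=\begin{cases}
T_{sy}&\text{if }\ell(sy)>\ell(y),\\
q_sT_{sy}+(q_s-1)T_y&\text{if }\ell(sy)<\ell(y).
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $\phi$ and $\psi$ be the indicator functions of $y^{-1}$ and $y^{-1}s$. By (B1), the columns of $T_y$ and $T_{sy}$ indexed by $a$ are $\phi_a$ and $\psi_a$. Now $Q_s\phi$ equals $\psi$ in the first case and $q_s\psi+(q_s-1)\phi$ in the second, so \eqref{eq:panel} gives the result.
\end{proof}

Consequently $T_y=T_{s_1}\cdots T_{s_n}$ for any reduced word $y=s_1\cdots s_n$. Each row of $T_y$ therefore has sum $q_y:=q_{s_1}\cdots q_{s_n}$, and
\begin{equation}\label{eq:mult}
T_{yz}=T_yT_z\quad\text{and}\quad q_{yz}=q_yq_z\qquad\text{whenever }\ell(yz)=\ell(y)+\ell(z).
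\end{equation}
We can now prove the identity $(*)$.

\begin{prop}\label{prop:key}
Let $I,J\subseteq S$ with $I$ spherical, and let $w\in R(I,J)$. Then $T_w^{IJ}$ is row finite, and
$$
T_w^{IJ}f=\sum_{m\in M_I(J,w)}T_{mw}f\qquad\text{for all }f\in V_J.
$$
\end{prop}

\begin{proof}
Fix a chamber $a$, and let $D\in X_J$. The coset $\delta(a,\cC(D))$ contains a unique $y\in W^J$; choose $d\in\cC(D)$ with $\delta(a,d)=y$. Any other $d'\in\cC(D)$ has $z=\delta(d,d')\in W_J\setminus\{1\}$. The $(a,d')$ entry of $T_yT_z=T_{yz}$ is then nonzero, so $\delta(a,d')=yz\neq y$. Hence $d\mapsto d_J$ is a bijection
$$
\{d\in\cC\mid\delta(a,d)\in W^J\}\longrightarrow X_J.
$$
By \eqref{eq:member} and Lemma~\ref{lem:cosets}, the preimage of $F(a_I,J,w)$ is the finite set $\{d\mid\delta(a,d)\in M_I(J,w)w\}$. The sums of $f$ over these two sets are the values at $a$ of the two sides of the identity.
\end{proof}

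For spherical $I$ put $N(I)=\sum_{x\in W_I}q_x$. By (B2), this is $|\cC(A)|$ for every $A\in X_I$.

\begin{thm}\label{thm:sphere}
Let $I,J\subseteq S$ with $I$ spherical. For $A\in X_I$ and $w\in R(I,J)$,
$$
|F(A,J,w)|=\frac{N(I)}{N(I\cap wJw^{-1})}\,q_w.
$$
\end{thm}

\begin{proof}
Proposition~\ref{prop:key} with $f=1$ gives $|F(A,J,w)|=\sum_mq_{mw}=q_w\sum_m q_m$. Put $L=I\cap wJw^{-1}$. By Lemma~\ref{lem:cosets} and (C2), each element of $W_I$ is uniquely a product $mz$ with $m\in M_I(J,w)$ and $z\in W_L$, and the lengths add. Therefore
\begin{equation}\label{eq:index}
\sum_{m\in M_I(J,w)}q_m=\frac{N(I)}{N(I\cap wJw^{-1})},
\end{equation}
as required.
\end{proof}

\section{Intersections of spheres and pointed pregalleries}

Let $\boldsymbol{y}=(s_1,\ldots,s_n)$ be a word in $S$. Following \cite{APV}, a \textit{pointed pregallery} of type $\boldsymbol{y}$ is a sequence $\gamma=(x_0,s_1,x_1,\ldots,s_n,x_n)$, with $x_j\in W$, in which every step $(x,s,x')$ is of one of three kinds:
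\begin{center}
\begin{tabular}{llll}
ascent:&$\ell(xs)>\ell(x)$,&$x'=xs$,&with weight $q_s$;\\
descent:&$\ell(xs)<\ell(x)$,&$x'=xs$,&with weight $1$;\\
stutter:&$\ell(xs)<\ell(x)$,&$x'=x$,&with weight $q_s-1$.
\end{tabular}
\end{center}
Let $q(\gamma)$ be the product of the weights of the steps, let $\e(\gamma)=x_n$, and let $\cP(w,\boldsymbol{y})$ be the set of pointed pregalleries of type $\boldsymbol{y}$ with $x_0=w$. The weights are exactly the coefficients in the definition of $Q_s$, so multiplying out gives
\begin{equation}\label{eq:expand}
(Q_{s_1}\cdots Q_{s_n}\phi)(w)=\sum_{\gamma\in\cP(w,\boldsymbol{y})}q(\gamma)\,\phi(\e(\gamma)).
\end{equation}

\begin{thm}\label{thm:main}
Let $I,J,K\subseteq S$ with $K$ spherical, and let $u\in R(I,J)$, $v\in R(K,J)$ and $w\in R(I,K)$. Choose reduced words $\boldsymbol{v}$ for $v$ and $\boldsymbol{m}$ for each $m\in M_K(J,v)$. If $A\in X_I$ and $B\in X_K$ satisfy $\delta(A,B)=w$, then
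$$
|F(A,J,u)\cap F(B,J,v)|=\sum_{m\in M_K(J,v)}\ \sum_{\substack{\gamma\in\cP(w,\boldsymbol{m}\boldsymbol{v})\\ \e(\gamma)\in W_IuW_J}}q(\gamma).
$$
In particular this number, denoted $c_{u,v}^w(I,J,K)$, is independent of the choice of $A$ and $B$.
\end{thm}

\begin{proof}
Choose $a\in\cC(A)$ and $b\in\cC(B)$ with $\delta(a,b)=w$, and let $\phi$ be the indicator function of $W_IuW_J$. By \eqref{eq:member}, $\phi_a$ lies in $V_J$ and is the indicator function of $F(A,J,u)$. So Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:evaluate}
|F(A,J,u)\cap F(B,J,v)|=(T_v^{KJ}\phi_a)(B)=\sum_{m\in M_K(J,v)}(T_{mv}\phi_a)(b).
\end{equation}
The word $\boldsymbol{m}\boldsymbol{v}=(s_1,\ldots,s_n)$ is reduced by \eqref{eq:add}. Hence $T_{mv}=T_{s_1}\cdots T_{s_n}$, and \eqref{eq:panel} gives $(T_{mv}\phi_a)(b)=(Q_{s_1}\cdots Q_{s_n}\phi)(w)$. Now apply \eqref{eq:expand}.
\end{proof}

\begin{example}
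Let $X$ be the building of a projective plane of order $q$, with $S=\{s,t\}$ and with the points having cotype $I=\{t\}$. Take $J=K=I$ and $u=v=w=s$. Then $M_I(I,s)=\{1,t\}$ and $W_IsW_I=W\setminus\{1,t\}$. Of the two pointed pregalleries of type $(s)$ from $s$, the descent ends at $1$ and is discarded, and the stutter contributes $q-1$. The only one of type $(t,s)$ consists of two ascents and contributes $q^2$. The total $q^2+q-1$ is the number of points distinct from two given points.
\end{example}

\section{Hecke operators and parabolic Hecke algebras}

In this section $I$, $J$ and $K$ are spherical. The operators $T_w^{IJ}:V_J\to V_I$, for $w\in R(I,J)$, are nonzero matrices with disjoint supports, so they form a basis of their span $\scA(I,J)$. By Lemma~\ref{lem:chambers}, $\scH=\scA(\emptyset,\emptyset)$ is the \textit{Iwahori--Hecke algebra} of $(W,S)$ with parameters $(q_s)$. As in \cite{APV}, put
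$$
\one_I=\frac{1}{N(I)}\sum_{x\in W_I}T_x\qquad\text{and}\qquad
P_w^{IJ}=\frac{N(I)}{N(I\cap wJw^{-1})}\,\one_IT_w\one_J.
$$
By (B2), $(\one_If)(c)$ is the mean of $f$ over $\cC(c_I)$, so $\one_I$ is a projection of $V$ onto $V_I$. For $s\in I$ the operator $T_s$ acts on $V_I$ as the scalar $q_s$, so $T_s\one_I=q_s\one_I$. Both $T_s$ and $\one_I$ are symmetric matrices, and transposing gives $\one_IT_s=q_s\one_I$. Hence
\begin{equation}\label{eq:absorb}
T_x\one_I=\one_IT_x=q_x\one_I\qquad(x\in W_I).
\end{equation}

Extend any linear map $T:V_J\to V_I$ to an operator on $V$ by $\theta(T)=T\one_J$. The map $\theta$ is injective, because $\theta(T)$ restricts to $T$. It respects composition, because $T\one_JT'\one_K=TT'\one_K$ for any $T':V_K\to V_J$.

\begin{thm}\label{thm:hecke}
The map $\theta$ is a linear isomorphism $\scA(I,J)\to\one_I\scH\one_J$ sending $T_w^{IJ}$ to $P_w^{IJ}$. For $u\in R(I,J)$ and $v\in R(J,K)$,
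$$
T_u^{IJ}T_v^{JK}=\sum_{w}c_{u,v^{-1}}^w(I,J,K)\,T_w^{IK},\qquad
P_u^{IJ}P_v^{JK}=\sum_{w}c_{u,v^{-1}}^w(I,J,K)\,P_w^{IK},
$$
where $w$ runs over $R(I,K)$ and only finitely many terms are nonzero. In particular $\theta:\scA(I,I)\to\one_I\scH\one_I$ is an isomorphism of algebras, and $\scA(I,J)$ is a $(\one_I\scH\one_I,\one_J\scH\one_J)$-bimodule.
\end{thm}

\begin{proof}
Since $T_w^{IJ}$ takes values in $V_I$, Proposition~\ref{prop:key}, \eqref{eq:absorb} and \eqref{eq:index} give
$$
\theta(T_w^{IJ})=\one_IT_w^{IJ}\one_J=\sum_{m\in M_I(J,w)}\one_IT_mT_w\one_J=\sum_{m\in M_I(J,w)}q_m\one_IT_w\one_J=P_w^{IJ}.
$$
By (C2) and Lemma~\ref{lem:cosets}, every element of $W$ is a product $mwz$ with $m\in W_I$, $w\in R(I,J)$ and $z\in W_J$ in which the lengths add. Then $\one_IT_{mwz}\one_J=q_mq_z\one_IT_w\one_J$, so $\theta$ maps $\scA(I,J)$ onto $\one_I\scH\one_J$.

The $(A,B)$ entry of $T_u^{IJ}T_v^{JK}$ is $|F(A,J,u)\cap F(B,J,v^{-1})|$, so the first product formula follows from Theorem~\ref{thm:main}. The sum is finite because the product is row finite and every sphere $F(A,K,w)$ is nonempty. Applying $\theta$ gives the second formula and the remaining assertions.
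\end{proof}

\section{Consequences}

\subsection{Reduction to chambers}

The expressions in \cite{APV} for $c_{u,v}^w(I,J,K)$ in terms of the numbers $c_{x,y}^z=c_{x,y}^z(\emptyset,\emptyset,\emptyset)$ were not needed above, but they follow at once. Equation \eqref{eq:evaluate} holds for all $a\in\cC(A)$ and $b\in\cC(B)$, so $z=\delta(a,b)$ may be any element of $W_IwW_K$. We have $(T_y\phi_a)(b)=\sum_{x\in W_IuW_J}c_{x,y}^z$, and $T_{mvh}\phi_a=q_hT_{mv}\phi_a$ for $m\in M_K(J,v)$ and $h\in W_J$. For spherical $I,J,K$ this gives
$$
c_{u,v}^w(I,J,K)=\sum_{\substack{x\in W_IuW_J\\ y\in M_K(J,v)v}}c_{x,y}^z
=\frac{1}{N(J)}\sum_{\substack{x\in W_IuW_J\\ y\in W_KvW_J}}c_{x,y}^z.
$$
These are the formulae of \cite[Proposition~3.3 and Theorem~3.1]{APV}, where they are proved independently of each other.

\subsection{Positivity of structure constants}

Each weight $q(\gamma)$ is a product of factors $q_s$ and $q_s-1$. By Theorems~\ref{thm:main} and~\ref{thm:hecke}, the structure constants of $\one_I\scH\one_I$ in the basis $(P_w^{II})$ are therefore given by polynomials in the numbers $q_s-1$ with nonnegative integer coefficients. This recovers \cite[Corollary~5.1]{APV}.

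\end{document}
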